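\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A sharp criterion for the isotropization of turbulence in the multi-dimensional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the multi-dimensional Burgers equation at vanishing viscosity, for a homogeneous anisotropic Gaussian initial potential whose correlations tend to zero at an arbitrary rate. We prove that Kida's law is an asymptotic lower bound for the energy of every velocity component. When the total energy attains this bound, the flow converges to the universal isotropic cellular state. The excess over Kida's law is governed by the variance carried by the octave of wavenumbers around $k$, multiplied by $\ln(1/k)$. For smooth potentials whose spectrum depends regularly on direction, the universal state is reached if and only if this product tends to zero as $k\to0$. The energy stays comparable to Kida's law if and only if the product stays bounded. The criterion admits correlations decaying much more slowly than $1/\ln|x|$. We also construct a smooth potential with correlations $O(1/\ln|x|)$ for which anisotropy returns at arbitrarily large times.
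\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

The Burgers equation for a potential flow in $d$ dimensions,
\begin{equation}
\partial_t v+(v\cdot\nabla)v=\nu\nabla^2v,\qquad v=-\nabla\psi ,
\end{equation}
serves as a model of intense acoustic noise, of structure formation in cosmology and of the smoothing of growing interfaces (see \cite{GMS,BK} for reviews). If the initial potential $\psi_0$ is a homogeneous random field and $\nu\to0$, space breaks up into cells, each issuing from one high maximum of $\psi_0$. The cells merge as time goes on. One would like to know how much of the initial statistics survives this merging.

In one dimension Kida \cite{Kida} found that the energy decays as $t^{-1}(\ln t)^{-1/2}$. Gurbatov and Saichev \cite{GS} and Fournier and Frisch \cite{FF} obtained this law for smooth Gaussian data by assuming Poisson statistics for the high maxima. Molchanov, Surgailis and Woyczynski \cite{MSW} proved convergence of the rescaled velocity in distribution when the covariance $B$ of $\psi_0$ satisfies Berman's condition $B(x)=o(1/\ln|x|)$. Power-law correlations were analysed in detail in \cite{GSAFT}.

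In $d$ dimensions Gurbatov, Moshkov and Noullez \cite{GMN} argued that a short-range anisotropic Gaussian potential of variance $\sigma^2$ produces isotropic turbulence. To leading order its integral scale and component energies are
\begin{equation}
\label{kida}
L(t)\simeq(\sigma t)^{1/2}(d\ln t)^{-1/4},\qquad E_i(t)\simeq L^2(t)/t^2 .
\end{equation}
Their derivation treats maxima in distant volumes as independent. They conjectured that power-law correlations leave the energy unchanged.

The rigorous basis for statements of this kind is the Poisson limit for high maxima. It is known in every dimension under Berman's condition \cite{Berman,Piterbarg,BH}. For slower decay the limit law of the maximum changes \cite{MY,LM}. This does not settle the Burgers problem, since a common shift of all the maxima has no effect on the velocity. To our knowledge no necessary and sufficient condition for (\ref{kida}) has been given, even for $d=1$.

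Our aim is to find such a condition. We show that (\ref{kida}) is the smallest possible energy, and that attaining it forces convergence to the universal isotropic state. We then bound the excess energy from below by the initial spectrum and from above by the initial covariance. For regular spectra the two bounds give a criterion. As a special case we obtain the conjecture of \cite{GMN}. We also show that decay of correlations alone does not guarantee isotropization.

Section \ref{s:form} sets up the problem and states the results. Section \ref{s:max} describes the highest maxima of the initial potential. Section \ref{s:turb} derives the energy bounds, the criterion and the example of recurrent anisotropy. Section \ref{s:disc} discusses their scope.

\section{The limit of vanishing viscosity and the universal isotropic state}
\label{s:form}

Throughout, $\psi_0$ is a centred homogeneous Gaussian field on $\R^d$, $d\ge1$, with continuous realizations and covariance
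\begin{equation}
\label{standing}
B(x)=\int\cos(k\cdot x)\,\mu(dk),\qquad B(0)=1,\qquad \lim_{|x|\to\infty}B(x)=0 .
\end{equation}
A general variance $\sigma^2$ is restored by replacing $t$ with $\sigma t$ and $v$ with $v/\sigma$. Since $B(x)=1$ at some $x\neq0$ would make $B$ periodic, we have $\sup_{|x|\ge\delta}B(x)<1$ for every $\delta>0$.

For $\nu\to0$ the solution is given by Hopf's formula \cite{Hopf},
\begin{equation}
\psi(x,t)=\max_y\Big[\psi_0(y)-\frac{|x-y|^2}{2t}\Big],\qquad v(x,t)=\frac{x-y(x,t)}{t},
\end{equation}
where $y(x,t)$ is the maximizer. By Gaussian tail bounds it exists and has moments of all orders. The convex function $\psi+|x|^2/2t$ is differentiable almost everywhere, so by homogeneity $y(x,t)$ is almost surely unique at each fixed $x$. Put
\begin{equation}
u=(d\ln t)^{1/2},\qquad L=(t/u)^{1/2},\qquad E_K(t)=\frac{L^2}{t^2}=\frac1{t\sqrt{d\ln t}} ,
\end{equation}
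and
\begin{equation}
Y(x)=\frac{y(Lx,t)}{L},\qquad \Phi(y)=u\psi_0(y)-\frac{|y|^2}{2L^2}.
\end{equation}
The rescaled velocity is $(t/L)v(Lx,t)=x-Y(x)$. The point $Y(x)$ maximizes $\Phi(Ly)+x\cdot y$, and $Y(x)-x$ has the law of $Y(0)$. For a unit vector $e$ let $E_e(t)=\E(e\cdot v)^2$, so that $E_e/E_K=\E(e\cdot Y(0))^2$. We write $E_i$ for the coordinate directions and $E=\sum_iE_i$.

To define the universal state, take a Poisson process $(z_j,\zeta_j)$ on $\R^d\times\R$ with intensity $e^{-\zeta}dz\,d\zeta$. Set $V(x)=x-z_j$, where $j$ maximizes $\zeta_j-|x-z_j|^2/2$. This field is homogeneous and isotropic, and $V(0)$ is standard normal. Its cells form the Gaussian--Voronoi tessellation \cite{GKT}.

\begin{theorem}
\label{t:low}
(a) For every unit vector $e$, $\liminf_{t\to\infty}E_e(t)/E_K(t)\ge1$.

(b) Suppose that $E/(dE_K)\to1$ along a sequence of times tending to infinity. Then along this sequence $\E v_iv_j/E_K\to\delta_{ij}$, and the finite-dimensional distributions of $(t/L)v(Lx,t)$ converge to those of $V(x)$.
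\end{theorem}

Define
\begin{equation}
\rho=\limsup_{t\to\infty}\frac{E(t)}{dE_K(t)} .
\end{equation}
By Theorem \ref{t:low}, $\rho\ge1$. Moreover $\rho=1$ holds exactly when the rescaled velocity converges to $V$ together with its second moments. In that case we say that the turbulence \emph{relaxes to the universal state}.

We compare $\rho$ with two characteristics of the initial field:
\begin{align}
q&=\limsup_{r\to0}\ \mu\{r<|k|\le2r\}\,\ln(1/r),\\
b_P&=\limsup_{|x|\to\infty}\ [B(x)-B(x+Px)]_+\ln|x| .
\end{align}
Here $P$ is an orthogonal projection and $[\,\cdot\,]_+$ is the positive part. For $P=I$ we write $b$, which involves $B(x)-B(2x)$.

\begin{theorem}
\label{t:bounds}
(a) One always has $q\le16\,d\,\rho(\rho-1)$.

(b) If $\psi_0$ has $C^2$ realizations and $P$ has rank $m\ge1$, then
\begin{equation}
\limsup_{t\to\infty}\frac{\E|Pv|^2}{E_K}\le m+4d\sqrt{b_P}+8d\,b_P .
\end{equation}
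In particular $\rho\le1+4\sqrt b+8b$.
\end{theorem}

Call the spectrum \emph{regular} if $\mu=\mu_0+\mu_1$, with positive symmetric measures $\mu_0,\mu_1$ as follows.
\begin{itemize}
\item The Fourier transform of $\mu_0$ is $o(1/\ln|x|)$.
\item If $d\ge2$, then $\mu_1=A_r(n)\,dn\,\lambda(dr)$ in polar coordinates $k=rn$. Here $\lambda$ is any finite measure on $(0,\infty)$, and the $A_r$ are probability densities on the sphere with uniformly bounded $C^1$ norms.
\item If $d=1$, then $\mu_1$ has a density nonincreasing in $|k|$.
\end{itemize}
For $d\ge2$ this covers every isotropic spectrum, and it allows the anisotropy to vary from scale to scale. Our main result is the following.

\begin{theorem}
\label{t:crit}
Let $\psi_0$ have $C^2$ realizations and a regular spectrum. The turbulence relaxes to the universal state if and only if
\begin{equation}
\label{criterion}
\mu\{r<|k|\le2r\}=o\big(1/\ln(1/r)\big),\qquad r\to0 .
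\end{equation}
More precisely, $\rho=1$, $1<\rho<\infty$ or $\rho=\infty$ according as $q=0$, $0<q<\infty$ or $q=\infty$.
\end{theorem}

When (\ref{criterion}) fails, isotropy itself may be lost.

\begin{theorem}
\label{t:ex}
Let $d\ge2$. There is a $C^\infty$ potential with $0\le B(x)=O(1/\ln|x|)$ such that $E_i/E_K\to1$ for all $i\ge2$, while $\limsup E_1/E_2>1$. There is another, with $0\le B(x)=O(\sqrt{\ln\ln|x|}/\ln|x|)$, such that $E_i/E_K\to1$ for all $i\ge2$ and $\limsup E_1/E_2=\infty$.
\end{theorem}

The proofs use standard tools: the Borell--TIS, concentration and Slepian inequalities \cite{AT}, the Cameron--Martin formula and Gaussian integration by parts \cite{Janson}, and de Finetti's theorem \cite{Kallenberg}.

\section{The highest maxima of the initial potential}
\label{s:max}

This section is preparatory. We identify the statistics of the maxima from their invariance under small perturbations of the field. This idea comes from spin-glass theory \cite{AC,GG} and was used for Gaussian extremes in \cite{BL}.

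\subsection{Clusters}

Call an event \emph{overwhelming} if, for some $c>0$, its complement has probability at most $t^{-c}$ at large $t$. The ball $W=\{|y|\le\sqrt t\,\ln t\}$ is covered by $\exp(u^2/2+o(u^2))$ unit cubes.

Let $f(y,w)$ be a continuous centred Gaussian field with variance at most $s^2$, homogeneous in $y$, with $w$ in a compact set. By the Borell--TIS inequality, $f$ exceeds $au$ somewhere over a given unit cube with probability at most $\exp(-a^2u^2/2s^2+O(u))$. Hence for $a>s$ the event
\begin{equation}
\label{union}
\sup_{y\in W,\,w}f(y,w)\le au
\end{equation}
is overwhelming. Put $R=t^{1/4}$ and $\omega(\delta)=2\sup_{|x|\le\delta}(1-B(x))^{1/2}$.

\begin{lemma}
\label{l:good}
Fix $N\ge1$ and $0<\delta'\le\delta\le1/2$. For every sufficiently small $\kappa>0$ the following event is overwhelming.

(i) For $y\in W$ and $|y-y'|\le\delta$, we have $|\psi_0(y)|\le(1+\kappa)u$ and $|\psi_0(y)-\psi_0(y')|\le\omega(\delta)u$.

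(ii) The set $S=\{y\in W:\Phi(y)>(1-2\kappa)u^2\}$ splits into clusters of diameter at most $\delta'$, at mutual distances at least $R$.

(iii) At least $N+1$ clusters contain a point with $|y|\le L$ and $\Phi(y)>(1-\kappa)u^2$.

(iv) Outside $W$ we have $\Phi(y)\le-|y|^2/4L^2$.
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{union}). Part (iv) follows by summing the Borell--TIS bound for the event $\psi_0(y)>|y|^2/4t$ over unit cubes outside $W$.

For (ii), note that $(\psi_0(y)+\psi_0(y'))/2$ exceeds $(1-2\kappa)u$ when $y,y'\in S$, and has variance $(1+B(y-y'))/2$. Choose $R_0$ with $B(x)\le1/4$ for $|x|\ge R_0$. For small $\kappa$, (\ref{union}) excludes pairs with $\delta'\le|y-y'|\le R_0$. Pairs with $R_0\le|y-y'|\le R$ are covered by $\exp(3u^2/4+o(u^2))$ pairs of unit cubes. Each has probability at most $\exp(-\frac45(1-2\kappa)^2u^2+O(u))$, so these are excluded too. Being closer than $\delta'$ is then an equivalence relation on $S$, and its classes are the clusters.

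For (iii), take $N+1$ cubes in the ball $|y|\le L$ whose sides and mutual distances are of order $L$. Each contains $\exp(u^2/2+o(u^2))$ points of a lattice of fixed large spacing, on which correlations are as small as we wish. By Slepian's inequality and Gaussian concentration, the maximum of $\psi_0$ on each cube exceeds $(1-\kappa/2)u$ with overwhelming probability.
\end{proof}

By (iii) and (iv), for fixed $x$ the event $LY(x)\in W$ is overwhelming.

Let $y_1$ maximize $\Phi$ on $W$. Let $y_{j+1}$ maximize $\Phi$ on $W$ with the open unit balls around $y_1,\dots,y_j$ removed, ties being broken lexicographically. Put $\Phi_j=\Phi(y_j)$. On the event of Lemma \ref{l:good}, $y_1,\dots,y_{N+1}$ are the tops of the $N+1$ highest clusters.

\subsection{Heights and positions}

Fix an orthogonal projection $P$ and a sequence of times along which $\E|PY(0)|^2$ is bounded. Let $\xi_t$ be any standard normal variables jointly Gaussian with $\psi_0$.

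\begin{lemma}
\label{l:cox}
Along a subsequence, $\big(\xi_t,(\Phi_j-\Phi_1)_j,(Py_j/L)_j\big)$ converges in law to $\big(\xi,(\eta_j-\eta_1)_j,(X_j)_j\big)$. There is a random probability measure $\Pi$ on the range of $P$ such that, given $(\xi,\Pi)$, the $X_j$ are independent with law $\Pi$. The $\eta_1>\eta_2>\cdots$ are the points of a Poisson process of intensity $e^{-\eta}d\eta$, independent of $(\xi,\Pi,(X_j))$.
\end{lemma}

\begin{proof}
Let the gaps $\Phi_j-\Phi_{j+1}$ take values in $[0,\infty]$, and the positions in the one-point compactification of the range of $P$. Choose a subsequence along which all the variables converge jointly in law.

Fix $N$. For a permutation $\pi$ of $\{1,\dots,N\}$ put
\[
T_\pi=\big((G_i)_{i\le N},\,(Py_{\pi(i)}/L)_{i\le N},\,\xi_t\big),\qquad G_i=\Phi_{\pi(i)}-\Phi_{N+1}.
\]
Let $Q_t$ be the law of $T_\pi$ for an independent uniform $\pi$, and let $Q$ be its limit. For $a\in\R^N$, write $T+a$ for the shift of the coordinates $G_i$, and put $A=\sum|a_i|$.

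\emph{Step 1.} Let $F\ge0$ be continuous on the compactified space, with each $G_i\in[-\infty,\infty]$. Suppose that $F$ vanishes where $\min_iG_i\le c$, for some $c>0$. We claim that
\begin{equation}
\label{shift}
\int F(T+a)\,Q(dT)\le e^{\sum a_i}\int F(T)\,Q(dT).
\end{equation}
For $z=(z_1,\dots,z_N)\in(\R^d)^N$ define
\[
J_z(\psi_0,\xi_t)=\frac1{N!}\sum_\pi F(T_\pi)\prod_i\one\{|z_i-y_{\pi(i)}|\le\delta+\delta'\},\qquad
\chi_z=\frac1u\sum_ia_i\psi_0(z_i).
\]
The Cameron--Martin formula gives
\begin{equation}
\label{CM}
\E J_z(\psi_0,\xi_t)=\E\Big[J_z\big(\psi_0+g_z,\ \xi_t+\E\xi_t\chi_z\big)\,e^{-\chi_z-\E\chi_z^2/2}\Big],
\end{equation}
where $g_z(y)=u^{-1}\sum_ia_iB(y-z_i)$. Here $\E\chi_z^2\le A^2/u^2$ and $|\E\xi_t\chi_z|\le A/u$.

Work on the event of Lemma \ref{l:good}. Suppose that $|z_i-y_{\pi(i)}|\le\delta$ for all $i$, and that $F(T_\pi+a)>0$. For a given $z$ at most one $\pi$ has these properties. By (i) and (iii),
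\[
\Big|\chi_z-\sum_i a_i\Big|\le A(\kappa+\omega(\delta)).
\]
Put $\epsilon=\sup_{|x|\le2\delta}(1-B(x))+\sup_{|x|\ge R-1}|B(x)|$. Up to an error $A\epsilon$, adding $g_z$ changes $\Phi$ by $a_i$ on the cluster of $y_{\pi(i)}$, and by $0$ on all the remaining clusters. On $W\setminus S$ the new $\Phi$ is at most $(1-2\kappa)u^2+A$.

We have $G_i+a_i>c$ for all $i$. Hence, if $2A\epsilon<c$ and $t$ is large, the first $N$ maxima of the new field lie in the same $N$ clusters, possibly in another order. Each has moved by at most $\delta'$, and the new values of $G_i$ are within $2A\epsilon$ of $G_i+a_i$. Therefore
\[
J_z\big(\psi_0+g_z,\xi_t+\E\xi_t\chi_z\big)\ge\frac1{N!}\sum_\pi\big[F(T_\pi+a)-\epsilon'\big]_+\prod_i\one\{|z_i-y_{\pi(i)}|\le\delta\}.
\]
By uniform continuity of $F$, the deterministic error $\epsilon'$ tends to $0$ as $t\to\infty$ and then $\delta\to0$. Integrating (\ref{CM}) over $z$ gives
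\[
\int F\,dQ_t\ge\Big(\frac{\delta}{\delta+\delta'}\Big)^{dN}e^{-\sum a_i-A(\kappa+\omega(\delta))-A^2/2u^2}\Big(\int F(T+a)\,Q_t(dT)-\epsilon'-o(1)\Big).
\]
Let $t\to\infty$, then $\kappa\to0$, then $\delta'\to0$, and finally $\delta\to0$. This proves (\ref{shift}).

\emph{Step 2.} By (\ref{shift}), $Q(C-a)\le e^{\sum a_i}Q(C)$ for every Borel set $C\subset\{\min_iG_i>0\}$.

The choice $a=(s,1,\dots,1)$ gives $Q(G_1=0)\le e^NQ(G_1=s)$ for every $s\in(0,1)$, so $Q(G_1=0)=0$. The choice $a=(-1,0,\dots,0)$ then gives $Q(G_1=\infty)\le e^{-1}Q(G_1=\infty)$, so $Q(G_1=\infty)=0$. The same holds for every $G_i$.

On $(0,\infty)^N$ the inequality applies to both $a$ and $-a$. Thus $e^{\sum G_i}Q$ is invariant under translations of $G$ within this orthant. It follows that under $Q$ the $G_i$ are independent standard exponential variables, independent of the positions and of $\xi$.

\emph{Step 3.} The permutation that sorts the $G_i$ is uniform and independent of their order statistics. Hence the limiting ranked positions $X_1,\dots,X_N$ are exchangeable jointly with $\xi$, and $(\xi,X_1,\dots,X_N)$ is independent of the gaps. The gaps are independent exponential variables of rates $1,\dots,N$, which is also the law of the gaps $\eta_j-\eta_{j+1}$.

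Since $N$ is arbitrary, de Finetti's theorem provides $\Pi$. It gives no mass to the point at infinity, because $X_1$ is the limit of the tight sequence $PY(0)$.
\end{proof}

\subsection{The limiting velocity and potential}

\begin{lemma}
\label{l:vel}
For $x$ in the range of $P$, the integral $Z(x)=\int e^{x\cdot y}\Pi(dy)$ is almost surely finite, and $\eta_j+x\cdot X_j$ has a unique maximizer $j(x)$. Jointly with the convergence in Lemma \ref{l:cox}, and for finitely many $x$ at once,
\begin{align}
PY(x)&\to X_{j(x)},\\
u[\psi(Lx,t)-\psi(0,t)]&\to\max_j(\eta_j+x\cdot X_j)-\eta_1-|x|^2/2 .\label{incr}
\end{align}
Given $(\xi,\Pi)$, the point $X_{j(x)}$ has law $e^{x\cdot y}\Pi(dy)/Z(x)$, and the limit in (\ref{incr}) has mean $\ln Z(x)-|x|^2/2$.
\end{lemma}

\begin{proof}
Optimality of $Y(x)$ gives $\Phi(LY(x))\ge\Phi_1-|x|(|PY(x)|+|PY(0)|)$, and the last term is tight. On the other hand $\eta_1-\eta_{N+1}\to\infty$ as $N\to\infty$. So $\Phi(LY(x))>\Phi_{N+1}$ with probability at least $1-\epsilon_N-o(1)$, where $\epsilon_N\to0$.

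In that case $LY(x)$ lies in the unit ball around some $y_i$ with $i\le N$. For the first such $i$ we have $\Phi(LY(x))\le\Phi_i$. Consequently $\Phi_i+x\cdot y_i/L$ is within $|x|/L$ of the global maximum of $\Phi(Ly)+x\cdot y$.

In the limit, $\sup_j(\eta_j+x\cdot X_j)$ is therefore attained at some $j\le N$ with probability at least $1-\epsilon_N$. In particular it is almost surely finite. Given $(\xi,\Pi)$, the pairs $(\eta_j+x\cdot X_j,X_j)$ form a Poisson process of intensity $e^{-\eta}d\eta\,e^{x\cdot y}\Pi(dy)$. A finite supremum forces $Z(x)<\infty$. The highest point is then unique, its position has the stated law, and its height is $\ln Z(x)$ plus a standard Gumbel variable. Letting $t\to\infty$ and then $N\to\infty$ gives the convergence.
\end{proof}

\section{Energy and isotropization of anisotropic turbulence}
\label{s:turb}

\subsection{Kida's law as a lower bound}

Keep the setting of Lemma \ref{l:vel}. Let $e$ be a unit vector in the range of $P$, and suppose that $\E(e\cdot Y(0))^2\to M_e$. Almost surely $Z$ is finite at a countable dense set of points, hence everywhere by convexity, and it is smooth. Put
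\[
h(s)=\ln Z(se)-s^2/2,\qquad U_s=e\cdot X_{j(se)}-s .
\]
Given $\Pi$, the variable $U_s$ has mean $h'(s)$ and variance $1+h''(s)$. By homogeneity its unconditional law does not depend on $s$, so $\E h'(1)=\E h'(0)$. By Fatou's lemma $\E U_s^2\le M_e$. Averaging over $s\in[0,1]$ we obtain
\begin{equation}
\label{excess}
M_e\ge\int_0^1\E\big[1+h''(s)+h'(s)^2\big]ds=1+\int_0^1\E\,h'(s)^2\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:low}]
For (a), let $P$ project on $e$. If the lower limit is finite, apply (\ref{excess}) along a sequence that realizes it.

For (b), complete $e$ to an orthonormal basis. Part (a) and the hypothesis give $M_e=1$ for every $e$. By polarization $\E v_iv_j/E_K\to\delta_{ij}$.

Now take $P=I$ and any subsequence as in Lemma \ref{l:cox}. By (\ref{excess}), $h$ vanishes on $[0,1]$ almost surely, simultaneously for a countable dense set of directions. Thus $Z(x)=e^{|x|^2/2}$ on the unit ball, and $\Pi$ is the standard normal law. The points
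\[
\big(X_j,\ \eta_j+|X_j|^2/2+\tfrac d2\ln2\pi\big)
\]
then form a Poisson process of intensity $e^{-\zeta}dz\,d\zeta$, and $x-X_{j(x)}$ is the field $V(x)$. The limit is the same for every subsequence, which proves (b).
\end{proof}

\subsection{The energy excess produced by large scales}

We now show that the last term of (\ref{excess}) detects the initial modes with wavenumber of order $1/L$. We use the covariance of the solution with the initial field, called the propagator in the cosmological literature \cite{BV}.

\begin{proof}[Proof of Theorem \ref{t:bounds}(a)]
We may assume $\rho<\infty$. Fix $M>d\rho$, so that $\E|Y(0)|^2\le M$ at large $t$, and put $k_0=1/(L\sqrt M)$. With $y_*=y(0,t)$ we have
\begin{equation}
\label{cos}
\E\cos(k\cdot y_*)\ge1-|k|^2L^2M/2\ge1/2\qquad\text{for }|k|\le k_0 .
\end{equation}
Let $\psi^<$ be the spectral part of $\psi_0$ with $|k|\le k_0$. For a coordinate vector $e$, the increment $\psi^<(Le)-\psi^<(0)$ has variance
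\[
s_e^2=\int_{|k|\le k_0}2\,(1-\cos Lk\cdot e)\,\mu(dk).
\]
Let $\xi_t$ be this increment divided by $s_e$. (If $s_e=0$, the bound below is trivial.) Put
\[
g(y)=\E\xi_t\psi_0(y)=\frac1{s_e}\int_{|k|\le k_0}\big[\cos k\cdot(y-Le)-\cos k\cdot y\big]\mu(dk).
\]
The derivative of $\psi(x,t)$ under the perturbation of $\psi_0$ in the direction $g$ is $g(y(x,t))$. Gaussian integration by parts and homogeneity therefore give $\E\xi_t\psi(x,t)=\E g(x+y_*)$. For $\Delta=u[\psi(Le,t)-\psi(0,t)]$ we find, using (\ref{cos}),
\begin{equation}
\label{prop}
\E\xi_t\Delta=\frac u{s_e}\int_{|k|\le k_0}2(1-\cos Lk\cdot e)\,\E\cos(k\cdot y_*)\,\mu(dk)\ge\frac{us_e}2 .
\end{equation}

Since $\Delta=\int_0^1(e\cdot Y(se)-s)\,ds$, we have $\E\Delta^2\le M$. Hence $\xi_t\Delta$ is uniformly integrable. From any sequence of times extract a subsequence along which $\E(e\cdot Y(0))^2\to M_e$ and Lemma \ref{l:vel} holds with $P=I$, for each of the $d$ coordinate vectors. By that lemma and (\ref{excess}),
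\[
\lim\E\xi_t\Delta=\E\,\xi\,[h(1)-h(0)]\le(M_e-1)^{1/2}.
\]
Together with (\ref{prop}) this gives $\limsup u^2s_e^2\le4(M_e-1)$.

We sum over the coordinate vectors, using $\sum_eM_e\le M$. Since $2(1-\cos\alpha)\ge\alpha^2/2$ for $|\alpha|\le1$,
\[
\sum_es_e^2\ge\frac{L^2}2\int_{|k|\le k_0}|k|^2\mu(dk)\ge\frac{\mu\{k_0/2<|k|\le k_0\}}{8M}.
\]
Thus $\limsup_{t\to\infty}u^2\mu\{k_0/2<|k|\le k_0\}\le32M(M-d)$. As $t$ grows, $r=k_0/2$ runs through all small values, and $u^2\sim2d\ln(1/r)$. Hence $q\le16M(M-d)/d$. It remains to let $M\downarrow d\rho$.
\end{proof}

\subsection{An upper bound for the energy}

In this subsection $\psi_0$ is $C^2$, the projection $P$ has rank $m$, and $b_P<\infty$. For $\tau>0$ define
\begin{equation}
H(\tau)=\E\max_y\Big[u\psi_0(y)-\frac{|y-Py|^2+\tau|Py|^2}{2L^2}\Big].
\end{equation}
This function is convex and nonincreasing, and $-H'(1)=\frac12\E|PY(0)|^2$.

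Put $D_\tau=I+(\tau^{-1/2}-1)P$. The substitution $y=D_\tau z$ turns the maximum into the original problem for the potential $\psi_0(D_\tau z)$, which also satisfies (\ref{standing}). Theorem \ref{t:low}(a) for this potential gives
\begin{equation}
\label{slope}
\liminf_{t\to\infty}\,[-H'(\tau)]\ge\frac m{2\tau}\qquad\text{for each }\tau>0 .
\end{equation}
For the opposite bound we compare $\psi_0$ with its dilation by $D=D_{1/4}=I+P$. We use Gaussian interpolation of a free energy, as in \cite{GT}. The analogy between Burgers turbulence and disordered systems is described in \cite{BM}.

\begin{lemma}
\label{l:interp}
$\limsup_{t\to\infty}[H(1/4)-H(1)]\le m\ln2+2d\,b_P$.
\end{lemma}

\begin{proof}
Let $\psi_0'$ be an independent copy of $\psi_0$. For $\theta\in[0,1]$ put
\[
\psi^\theta(y)=\sqrt{1-\theta}\,\psi_0(y)+\sqrt\theta\,\psi_0'(Dy).
\]
Its covariance is $B_\theta(x)=(1-\theta)B(x)+\theta B(Dx)$. The matrix $\Lambda=-\nabla^2B(0)$ is positive definite, since otherwise $B$ would be constant along a line. We have
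\[
\Lambda_\theta=-\nabla^2B_\theta(0)=\Lambda+\theta\dot\Lambda,\qquad \dot\Lambda=D\Lambda D-\Lambda .
\]
Let $\Phi$ now be built from $\psi^\theta$. Because $|x|\le|Dx|\le2|x|$, Lemma \ref{l:good} holds uniformly in $\theta$, with $\omega(2\delta)$ in place of $\omega(\delta)$. All the estimates below are uniform in $\theta$.

\emph{Step 1: the shape of a cluster.} Fix a small $\epsilon>0$. Take $\delta'=\delta$ so small that $\omega(2\delta)\le\epsilon^2$ and
\begin{equation}
\label{taylor}
\big|B(x)-B(Dx)-\tfrac12x\cdot\dot\Lambda x\big|\le\epsilon|x|^2\qquad\text{for }|x|\le2\delta .
\end{equation}
Take also $\kappa\le\epsilon^2$.

The matrix $K=\nabla^2\psi^\theta+\Lambda_\theta\psi^\theta$ is uncorrelated with $\psi^\theta$ at the same point. So for unit vectors $w$ the fields $\psi^\theta\pm\epsilon\,w\cdot Kw$ have variance $1+O(\epsilon^2)$. By (\ref{union}) they are at most $(1+O(\epsilon^2))u$ on $W$ with overwhelming probability. Let $\mathcal G$ be the intersection of this event with that of Lemma \ref{l:good}.

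On $\mathcal G$, consider the ball of radius $\delta$ around the top $y_C$ of a cluster $C$. It contains $C$. By (i) it lies inside $W$, and on it $\psi^\theta=(1+O(\epsilon^2))u$. Hence $K=O(\epsilon u)$ on the ball, and $\nabla^2\psi^\theta=-u(\Lambda_\theta+O(\epsilon))$. Since $\nabla\Phi(y_C)=0$, on this ball
\begin{equation}
\label{parab}
\Phi(y)=\Phi(y_C)-\frac{u^2}2\,(1+O(\epsilon))\,(y-y_C)\cdot\Lambda_\theta(y-y_C).
\end{equation}

\emph{Step 2: smoothing the maximum.} Put $\beta=u^4$ and
\[
\mathcal Z=\int_We^{\beta\Phi(y)}dy,\qquad f(\theta)=\beta^{-1}\E\ln\mathcal Z .
\]
On $\mathcal G$, formula (\ref{parab}) gives $c(\beta u^2)^{-d/2}\le\mathcal Ze^{-\beta\Phi_1}\le|W|$. Thus $\beta^{-1}\ln\mathcal Z=\max\Phi+O(u^{-2})$ on $\mathcal G$.

Both $\max\Phi$ and $\beta^{-1}\ln\mathcal Z$ always lie between $\min_{|y|\le1}\Phi-O(1)$ and $\max\Phi+O(1)$. Their second moments are therefore $O(u^4)$, and the complement of $\mathcal G$ contributes $o(1)$ to their means. It follows that
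\[
f(0)=H(1)+o(1),\qquad f(1)=H(1/4)+o(1).
\]

\emph{Step 3: interpolation.} Let $\langle\cdot\rangle$ denote the average over two independent points $y,y'$ with density $e^{\beta\Phi}/\mathcal Z$ on $W$, and put $x=y-y'$. Gaussian integration by parts gives, for $0<\theta<1$,
\begin{align}
f'(\theta)&=\tfrac12\beta u^2\,\E\langle B(x)-B(Dx)\rangle,\label{fprime}\\
\E\langle\psi^\theta(y)\rangle&=\beta u\,\E\langle1-B_\theta(x)\rangle .\label{ampl}
\end{align}
The left side of (\ref{ampl}) is at most $\E\max_W\psi^\theta\le(1+o(1))u$. Since $1-B_\theta\ge0$ and $B_\theta\to0$ at infinity,
\begin{equation}
\label{far}
\beta\,\E\langle\one\{|x|\ge R/2\}\rangle\le1+o(1).
\end{equation}

On $\mathcal G$ the weight of $W\setminus S$ is at most $\exp(-\beta\kappa u^2+O(u^2))$. This weight and the complement of $\mathcal G$ contribute $o(1)$ to (\ref{fprime}), because $\beta u^2$ is only a power of $\ln t$. We may therefore assume that $y$ and $y'$ lie in the balls of Step 1.

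If they lie in different balls, then $|x|\ge R/2$. By (\ref{far}) such pairs contribute to (\ref{fprime}) at most
\[
\frac{u^2}2\,\frac{b_P+o(1)}{\ln(R/2)}=2d\,b_P+o(1).
\]

By (\ref{far}) again, the pairs in a common ball have mean weight $1-o(1)$. Given the ball, $y$ and $y'$ are independent. By (\ref{parab}), the vector $z=\sqrt\beta\,u\,(y-y_C)$ has density proportional to $\exp(-\frac12(1+O(\epsilon))z\cdot\Lambda_\theta z)$ on a ball whose radius tends to infinity. So the conditional mean of $\beta u^2xx^{T}$ is $2\Lambda_\theta^{-1}+O(\epsilon)+o(1)$. By (\ref{taylor}) these pairs contribute $\frac12\mathrm{tr}(\dot\Lambda\Lambda_\theta^{-1})+O(\epsilon)+o(1)$.

Finally,
\[
\int_0^1\tfrac12\mathrm{tr}(\dot\Lambda\Lambda_\theta^{-1})\,d\theta=\tfrac12\ln\frac{\det D\Lambda D}{\det\Lambda}=m\ln2 .
\]
Integrating (\ref{fprime}) over $\theta$, and letting $t\to\infty$ and then $\epsilon\to0$, proves the lemma.
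\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounds}(b)]
Let $0<s\le1/2$. By (\ref{slope}) and Fatou's lemma,
\[
\liminf\,[H(1/4)-H(1-s)]\ge m\ln2+\tfrac m2\ln(1-s).
\]
Subtracting this from Lemma \ref{l:interp}, and using $-\ln(1-s)\le s+s^2$, we get
\[
\limsup\,[H(1-s)-H(1)]\le\tfrac m2(s+s^2)+2d\,b_P .
\]
By convexity $H(1-s)-H(1)\ge\frac s2\E|PY(0)|^2$. Hence
\[
\limsup\E|PY(0)|^2\le m+ms+4d\,b_P/s .
\]
Take $s=\min(1/2,2\sqrt{b_P})$, or let $s\to0$ if $b_P=0$.
\end{proof}

\subsection{The criterion for regular spectra}

\begin{proof}[Proof of Theorem \ref{t:crit}]
By Theorem \ref{t:bounds} it suffices to prove that $b\le Cq$. The part $\mu_0$ does not contribute to $b$. We write the Fourier transform of $\mu_1$ as $B_1(x)=\int\varphi_r(rx)\,\lambda(dr)$ and check that
\begin{equation}
\label{kernel}
|\varphi_r(z)-\varphi_r(2z)|\le C\min(|z|^2,|z|^{-1/2}),\qquad
\limsup_{r\to0}\lambda((r,2r])\ln(1/r)\le4q .
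\end{equation}

For $d\ge2$ we have $\varphi_r(z)=\int\cos(z\cdot n)A_r(n)\,dn$. The bound $C|z|^2$ is immediate. In polar coordinates around $z$, this integral takes the form $\int_0^\pi\cos(|z|\cos\alpha)\,p(\alpha)\,d\alpha$, with $p$ uniformly bounded in $C^1$. Van der Corput's lemma \cite{Stein} bounds it by $C|z|^{-1/2}$. Also $\lambda((r,2r])\le\mu\{r<|k|\le2r\}$.

For $d=1$ the measure $\mu_1$ is a mixture of the uniform laws on $[-r,r]$, with some mixing measure $\lambda$. Then $\varphi_r(z)=\sin z/z$, and $\lambda((r,2r])\le4\mu\{r/2<|k|\le r\}$. So (\ref{kernel}) holds in both cases.

The range $r>|x|^{-1/2}$ contributes $O(|x|^{-1/4})$ to $B_1(x)-B_1(2x)$. Divide the remaining range into octaves $2^j<r|x|\le2^{j+1}$. Each has $\lambda$-mass at most $(8q+o(1))/\ln|x|$, uniformly in $j$. Since $\sum_{j\in\mathbb Z}\min(4^j,2^{-j/2})<\infty$, we obtain $b\le Cq$.
\end{proof}

\subsection{Recurrence of anisotropy}

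\begin{proof}[Proof of Theorem \ref{t:ex}]
Write $x=(x_1,x_\perp)$ and let $P$ project on $x_\perp$. For $\gamma\in\{0,1/2\}$ put $\ell_n=\exp(2^n)$ and $a_n=c\,n^\gamma2^{-n}$, with $c$ chosen so that $\sum_{n\ge1}a_n=1$. Define
\begin{equation}
B(x)=\sum_{n\ge1}\frac{a_n}n\sum_{j=1}^n\exp\Big(-\frac{x_1^2}{\ell_n^2}-\frac{|x_\perp|^2}{4^j\ell_n^2}\Big).
\end{equation}
In the direction $x_1$ the $n$th term has a single scale. In the other directions it is spread over $n$ octaves. All the spectral moments are finite, so the field is $C^\infty$.

Put $R_n=2^n\ell_n$. Doubling $x_\perp$ lowers $j$ by one, so the inner sum telescopes in $B(x)-B(x+Px)$. Therefore
\[
B(x)\le\sum_na_ne^{-|x|^2/R_n^2},\qquad B(x)-B(x+Px)\le\sum_n\frac{a_n}ne^{-|x|^2/R_n^2}.
\]
The terms with $R_n^2<|x|$ add up to at most $e^{-|x|}$. All the others have $2^n\ge\frac14\ln|x|$. Summing over them gives
\[
B(x)=O\Big(\frac{(\ln\ln|x|)^\gamma}{\ln|x|}\Big),\qquad
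[B(x)-B(x+Px)]_+=O\Big(\frac{(\ln\ln|x|)^{\gamma-1}}{\ln|x|}\Big).
\]
Thus $b_P=0$. Theorems \ref{t:low}(a) and \ref{t:bounds}(b) now give $E_i/E_K\to1$ for every $i\ge2$.

Each exponential in the $n$th term is the Fourier transform of a centred normal law. This law has variance $2/\ell_n^2$ in $k_1$, and smaller variance in the other coordinates. It gives the set $\{1<\ell_n|k_1|\le3/2,\ \ell_n|k_\perp|\le1\}$ a mass bounded below by a constant depending only on $d$. Hence
\[
\mu\{1/\ell_n<|k|\le2/\ell_n\}\,\ln\ell_n\ge c'n^\gamma .
\]
So $q>0$ for $\gamma=0$, and $q=\infty$ for $\gamma=1/2$. By Theorem \ref{t:bounds}(a), $\rho>1$ in the first case and $\rho=\infty$ in the second. The whole excess must lie in $E_1$.
\end{proof}

\section{Discussion and conclusion}
\label{s:disc}

The heights of competing maxima differ by amounts of order $(\ln L)^{-1/2}$. Modes much longer than $L$ raise all of them almost equally, while modes of wavelength comparable to $L$ favour some positions over others. This is why the relevant quantity is the variance in one octave, compared with $1/\ln L$, and not the size of the covariance itself. By (\ref{excess}), such a bias can only increase the energy.

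Berman's condition implies $b=0$. So for every $C^2$ potential with a power-law tail $B(x)\sim|x|^{-\alpha}F(x/|x|)$, with any $\alpha>0$ and any bounded angular factor, the turbulence becomes isotropic with the energy (\ref{kida}). This is the conjecture of \cite{GMN}.

The criterion (\ref{criterion}) goes well beyond that condition. The octave variances are summable, so (\ref{criterion}) holds whenever they eventually decrease monotonically towards large scales, however slowly $B$ decays. An example is a spectral density equal to $A(k/|k|)\,|k|^{-d}(\ln(1/|k|))^{-1-a}$ near the origin, with smooth $A$ and any $a>0$. Its correlations are of order $(\ln|x|)^{-a}$. Theorem \ref{t:ex} shows, on the other hand, that among conditions on the size of $B$ alone, $o(1/\ln|x|)$ cannot be weakened to $O(1/\ln|x|)$.

For $C^2$ potentials with non-regular spectra we have proved that $q=0$ is necessary and $b=0$ is sufficient, but we have no single explicit condition that is both. Our results concern the leading order, so they do not determine the effective length that appears inside the logarithm in \cite{GMN}. They are also restricted to vanishing viscosity. The final linear stage at finite Reynolds number \cite{AMS,GMN} is not treated here.

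\end{document}
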